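\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFGC}{\mathbf{ZFGC}}
\newcommand{\HST}{\mathbf{HST}}
\newcommand{\IP}{\mathbf{IP}}
\newcommand{\fT}{\mathbf{T}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dI}{\mathbb{I}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}{\mathop{\mathtt{st}}}
\newcommand{\tp}{\mathop{\mathtt{tp}}}
\newcommand{\rk}{\mathop{\mathtt{rank}}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\up}[1]{{}^{*}#1}
\newcommand{\ste}{\texttt{st}-$\in$-}
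\newcommand{\vpi}{\varphi}

\begin{document}

\title{The isomorphism property in $\HST$ without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanovei and Reeken that
Hrba\v cek set theory $\HST$ neither proves nor refutes the
\emph{isomorphism property} $\IP$. The theorem is obtained in full,
including conservativity over $\ZFC$, the extension of an arbitrary
countable model of $\ZFC$, and the reduction of truth to the standard
universe.

Both models come from one construction. Craig's interpolation theorem
gives a class-size complete theory which realizes every set of
sentences consistent with it, and external sets are coded by sets of
types in this theory. If the theory is built with new constants only,
$\IP$ fails. If new binary predicates are allowed as well, $\IP$ holds.
\end{abstract}

{\footnotesize\tableofcontents}

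\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

This note concerns the place of Henson's isomorphism property
\cite{he} in axiomatic nonstandard analysis. The framework is
$\HST$, a descendant of the theories of Hrba\v cek \cite{hr}, whose
axioms are recalled in Section~\ref{s:ax}. Call a structure
\emph{internally presented} when its base set and the interpretations
of all its symbols are internal. The principle in question reads as
follows.

\begin{itemize}
\item[$\IP$:] Elementarily equivalent internally presented structures
for a first-order language of standard size are always isomorphic.
\end{itemize}

Our purpose is to give a new proof of the main theorem of Kanovei and
Reeken \cite{kr}.

\begin{theorem}\label{main}
Let $\fT$ be either of the theories $\HST+\IP$ and $\HST+\neg\,\IP$.
\begin{itemize}
\item[\rm(I)] $\fT$ and $\ZFC$ are equiconsistent. Thus, if $\ZFC$ is
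consistent, $\HST$ neither proves nor refutes $\IP$.
\item[\rm(II)] An $\in$-sentence $\Phi$ is provable in $\ZFC$ exactly
when its relativization $\Phi^{\rm st}$ to standard sets is provable
in $\fT$.
\item[\rm(III)] Each countable model $\dS$ of $\ZFC$, well-founded or
not, is the standard universe of a model $\dH$ of $\fT$ for which
{\rm(IV)} holds.
\item[\rm(IV)] To each \ste formula $\Phi(x_1,\dots,x_n)$ there
corresponds an $\in$-formula $\Phi^*(x_1,\dots,x_n)$ such that
$\dH\models\Phi(\bar s)$ iff $\dS\models\Phi^*(\bar s)$, for all
$\bar s\in\dS^n$.
\end{itemize}
\end{theorem}

The proof in \cite{kr} starts from a model of $\HST$ built in earlier
papers. It passes to the inner model $\mathbb L[\dI]$, where $\IP$
fails and a distributivity principle holds. It then develops forcing
over models of $\HST$ and adjoins isomorphisms by a class product
forcing. The subject is taken up again, also by forcing, in
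\cite[Chapter~7]{book}; we know of no other proof.

Here the isomorphisms are put in place \emph{before} any external set
is formed, so that only one model has to be built and checked. No
earlier result about $\HST$ is used. The steps are these.

\emph{Step 1.} We expand $\dS$ by a global choice function, using a
theorem of Gaifman \cite{ga}, and work inside the expansion.

\emph{Step 2.} In Section~\ref{s:gamma} we extend the many-sorted
theory of the sets $V_\alpha$ to a complete theory $\Gamma$ with a
proper class of new symbols. Every set of sentences consistent with
$\Gamma$ is realized in it. The new constants form the internal
universe.

\emph{Step 3.} In Section~\ref{s:ext} an external set is coded by a
list of new symbols together with a set of types. Truth in the
resulting universe $\dH$ depends only on types. The axioms of $\HST$
then take a few lines each (Section~\ref{s:ver}).

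\emph{Step 4.} If the new symbols include binary predicates, then
$\Gamma$ already contains the isomorphisms required by $\IP$.
If they do not, no hyperfinite set is equinumerous with $\up\omega$.
This is shown in Section~\ref{s:ip}, and Section~\ref{s:fin} derives
Theorem~\ref{main}.

Several ingredients are adapted from earlier work. The theory $\Gamma$
is built by Fra\"\i ss\'e--J\'onsson amalgamation, and its realization
property is a class version of resplendence \cite{bs}. For
set-size nonstandard universes, the connection of the isomorphism
property with resplendence is due to Jin and Shelah \cite{js} and
Schmerl \cite{sc}. Obtaining isomorphisms from chains of elementary
extensions goes back to Henson \cite{he}; see also Ross \cite{ro}.
The universe $\dH$ is a Fraenkel--Mostowski model with types in place
of orbits, in the spirit of Blass and Scedrov \cite{bl}. Types of
internal sets over the standard universe were studied by Andreev and
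Hrba\v cek \cite{ah}. Equality of codes is defined by the usual
recursion, as it is for the well-founded trees in \cite{kr}.
Lemma~\ref{bound} is a relative of Nelson's reduction algorithm
\cite{ne} and of the passage to higher types in \cite{kr}. Global
choice, and the refutation of $\IP$ by two internal sets of different
size, are used in \cite{kr} too.

\subsubsection*{Remark}

The danger in adjoining a proper class of predicates is that Collection
may fail. Two things prevent this. By Lemma~\ref{bound}, given symbols
can have only a set of complete theories. By Proposition~\ref{gamma},
symbols with the same theory are interchangeable. These two facts
replace the distributivity and automorphism arguments of \cite{kr}.
The results of that paper about $\mathbb L[\dI]$ and about forcing over
a given model of $\HST$ are of independent interest, and are not
reproved here.

\section{The theories involved}\label{s:ax}

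\subsection{The axioms of $\HST$}

The language has two predicates, $\in$ and $\st$. A set $x$ is
\emph{standard} if $\st x$, and \emph{internal} if it is an element of
a standard set. Put ${}^\sigma X=\{x\in X:\st x\}$. A set has
\emph{standard size} if it is the image of some ${}^\sigma S$, with $S$
standard, under a function. A set is \emph{finite} if it is
equinumerous with an ordinal below the first limit ordinal. We take the
axioms as they are given in \cite{kr}.

\begin{itemize}
\item[Ax.1] The standard sets satisfy $\ZFC$ and form an elementary
$\in$-substructure of the internal sets (\emph{Transfer}). Elements of
internal sets are internal.
\item[Ax.2] \emph{Standardization}: for each $X$, some standard $Y$
satisfies ${}^\sigma Y={}^\sigma X$.
\item[Ax.3] Extensionality, Pair, Union, Infinity, and the schemata of
Separation, Collection and Replacement in the \ste language.
\item[Ax.4] \emph{Weak Regularity}: each $X\ne\varnothing$ has an
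element $x$ such that all members of $x\cap X$ are internal.
\item[Ax.5] \emph{Saturation}: a nonempty standard size family of
internal sets with the finite intersection property has a common
element.
\item[Ax.6] Choice for families indexed by a set of standard size, and
Dependent Choice.
\end{itemize}

\subsection{Results used without proof}

Let $\ZFGC$ be $\ZFC$ with a symbol for a global choice function, the
symbol being allowed in all the schemata. This theory defines a
well-ordering of the universe in type $\mathtt{Ord}$.

\begin{theorem}[Gaifman \cite{ga}]\label{gaif}
A model of $\ZFC$ whose ordinals have cofinality $\omega$, as seen from
outside, can be expanded to a model of $\ZFGC$ with the same elements.
This applies in particular to every countable model.\footnote{Gaifman's
proof is by reflection and uses no forcing. The earlier approach of
Felgner \cite{fe} is by forcing.}
\end{theorem}

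From model theory \cite{ck} we need compactness, the elementary chain
theorem, the existence of $\kappa$-saturated elementary extensions, and
\emph{Craig's theorem}: if $\vpi$ logically implies $\psi$, then $\vpi$
implies $\theta$ and $\theta$ implies $\psi$ for some sentence $\theta$
whose nonlogical symbols occur in both $\vpi$ and $\psi$. We use these
facts for many-sorted logic with equality and nonempty sorts, placing
no restriction on the sorts in $\theta$.\footnote{This version reduces
to the one-sorted one. Represent the finitely many relevant sorts by
unary predicates partitioning the domain, and functions by their
graphs. Translate the interpolant back by splitting each quantifier
according to sorts.}

\emph{In Sections \ref{s:gamma}--\ref{s:ip} we argue in $\ZFGC$.} The
words ``set'', ``finite'' and ``formula'' refer to its universe $V$
unless $\dH$ is mentioned. Statements about all $\in$-formulas or all
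\ste formulas are schemata. A class, relation or operation is called
\emph{pure} if it is defined by an $\in$-formula without parameters,
hence without the choice function.

\section{A complete theory that realizes everything}\label{s:gamma}

\subsection{The language}

There is a sort for each ordinal $\alpha\ge1$, with intended range
$V_\alpha$. The \emph{old symbols} are a relation symbol for each
$R\subseteq V_{\alpha_1}\times\dots\times V_{\alpha_n}$ and a function
symbol for each
$f:V_{\alpha_1}\times\dots\times V_{\alpha_n}\to V_\beta$, where
$n\ge0$. In particular each $s\in V_\beta$ has an old name of sort
$\beta$, also written $s$. Let $T_0$ be the class of all true sentences
in the old symbols. It is pure, because a sentence mentions only
finitely many sorts and is therefore evaluated in a set. From now on
\emph{consistency, equivalence and $\vdash$ are understood modulo
$T_0$}.

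For an $\in$-formula $\theta$ and terms $t_i$ of sorts $\alpha_i$, we
write $[\theta(\bar t\,)]$ for the atomic formula $R(\bar t\,)$, where
$R=\{\bar x\in\prod_iV_{\alpha_i}:\theta(\bar x)\}$.

The \emph{new symbols} are chosen in one of two ways.
\begin{itemize}
\item[] \emph{Case $(-)$}: constants $c^\alpha_\xi$ of sort $\alpha$,
for all sorts $\alpha$ and all ordinals $\xi$.
\item[] \emph{Case $(+)$}: these constants, and also binary predicates
$F^\alpha_\xi$ with both arguments of sort $\alpha$.
\end{itemize}
The two cases are treated together until Section~\ref{s:ip}. The word
\emph{constant} will always mean a new constant.

A \emph{renaming} is an injection of a set of new symbols into the new
symbols which preserves sorts, and takes constants to constants and
predicates to predicates. It can be extended to any larger set of
symbols, with the additional values avoiding any prescribed set.

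Let $D$ be a set of new symbols. A sentence is \emph{over $D$} if its
new symbols belong to $D$. These sentences form a proper class. Let
$\lambda$ be the least limit ordinal above the sorts of all symbols in
$D$, and let $B(D)$ be the \emph{set} of sentences over $D$ which
involve only sorts below $\lambda$.

\begin{lemma}\label{bound}
Every sentence over $D$ is equivalent to a sentence in $B(D)$.
\end{lemma}

\begin{proof}
Call a formula \emph{low} if it involves only sorts below $\lambda$.
We claim that each formula $\vpi(\bar x)$ built from old symbols and
predicates in $D$ is equivalent to one of the form $\psi(f(\bar x))$.
Here $\psi(y)$ is a low formula of the same kind, and $f$ is an old
function symbol with values in a sort $\beta<\lambda$. The variables
$\bar x$ may have any sorts. We use induction on $\vpi$, and write
$p_1,p_2$ for old symbols denoting the projections of pairs between the
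appropriate sorts (with arbitrary values elsewhere).

If $\vpi$ is an old atomic formula, let $f(\bar x)\in\{0,1\}$ be its
truth value, and let $\psi$ be $y=1$. If $\vpi$ is
$F(t_1(\bar x),t_2(\bar x))$, let
$f(\bar x)=\ang{t_1(\bar x),t_2(\bar x)}$, and let $\psi$ be
$F(p_1y,p_2y)$. For a negation, negate $\psi$. For a conjunction, take
$f(\bar x)=\ang{f_1(\bar x),f_2(\bar x)}$ and
$\psi_1(p_1y)\wedge\psi_2(p_2y)$.

Finally let $\vpi(\bar x,z)$ be equivalent to $\psi(f(\bar x,z))$,
where $z$ has an arbitrary sort $\gamma$. Put
\[
g(\bar x)=\{f(\bar x,z):z\in V_\gamma\}\in V_{\beta+1}.
\]
The universal closure of
$[y\in g(\bar x)]\leftrightarrow\exists z\,(y=f(\bar x,z))$ belongs to
$T_0$. Hence $\exists z\,\vpi$ is equivalent to $\psi'(g(\bar x))$,
where $\psi'(w)$ is the low formula
$\exists y\,([y\in w]\wedge\psi(y))$. This proves the claim.

A sentence over $D$ has the form $\vpi(\bar c)$, with $\vpi$ as in the
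claim and $\bar c$ in $D$. The sorts of $\bar c$ are below $\lambda$,
so $\psi(f(\bar c))\in B(D)$.
\end{proof}

A \emph{complete theory over $D$} is a maximal consistent subset of
$B(D)$. By the lemma it decides every sentence over $D$.

\subsection{The theory}

\begin{proposition}\label{gamma}
There is a consistent class $\Gamma\supseteq T_0$ of sentences,
containing each sentence or its negation, with the following property.
Write $\Gamma_D=\Gamma\cap B(D)$. If $D$ is a set of new symbols and
$\Sigma$ is a set of sentences consistent with $\Gamma_D$, then
$\pi\Sigma\subseteq\Gamma$ for some renaming $\pi$ which is the
identity on $D$.
\end{proposition}

\begin{proof}
Enumerate all pairs $\ang{D,\Sigma}$ by the ordinals. We build an
increasing chain of consistent sets $p_\xi$, starting with
$\varnothing$ and taking unions at limits. Let $\ang{D,\Sigma}$ be the
$\xi$th pair, and let $D'$ consist of $D$ and the new symbols of
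$p_\xi$. Enlarge $p_\xi$ to a consistent set $p$ of sentences over $D'$
which includes a complete theory over $D'$. Choose a renaming $\pi$
which is the identity on $D$ and sends the other new symbols of
$\Sigma$ outside $D'$. Put $p_{\xi+1}=p\cup\pi\Sigma$ if this is
consistent, and $p_{\xi+1}=p$ otherwise.

Let $\Gamma$ be the class of consequences of $\bigcup_\xi p_\xi$. It is
consistent and complete. Suppose that $p\cup\pi\Sigma$ was inconsistent
at the step just described. The new symbols common to $p$ and
$\pi\Sigma$ lie in $D$. By compactness and Craig's theorem, some
sentence $\theta$ over $D$ satisfies $p\vdash\theta$ and
$\pi\Sigma\vdash\neg\theta$. Then $\Gamma_D\vdash\theta$ by
Lemma~\ref{bound}, while $\Sigma\vdash\neg\theta$ because $\pi$ fixes
$D$. So $\Sigma$ is inconsistent with $\Gamma_D$.
\end{proof}

We fix such a $\Gamma$.

\begin{corollary}\label{wit}
Let $q(y)$ be a set of formulas in one variable $y$ of sort $\alpha$.
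Suppose that $\exists y\bigwedge q_0(y)\in\Gamma$ for every finite
$q_0\subseteq q$. Then $q(c)\subseteq\Gamma$ for some constant $c$ of
sort $\alpha$.
\end{corollary}

\begin{proof}
Let $D$ be the set of new symbols in $q$, and apply the proposition to
$\Sigma=q(c')$, where $c'\notin D$.
\end{proof}

\subsection{The internal universe}

Let $\dI$ be the class of all constants, with equality and membership
interpreted by $[c=d]\in\Gamma$ and $[c\in d]\in\Gamma$.

\begin{lemma}[\L o\'s]\label{los}
For an $\in$-formula $\theta$ and constants $\bar c$, we have
$\dI\models\theta(\bar c)$ iff $[\theta(\bar c)]\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. The connectives are handled by the
completeness of $\Gamma$. If $[\theta(\bar c,d)]\in\Gamma$, then
clearly $[\exists y\,\theta(\bar c,y)]\in\Gamma$. Conversely,
Collection provides a sort $\beta$ such that
$[\exists y\,\theta(\bar c,y)]$ implies
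$\exists y\,[\theta(\bar c,y)]$ with $y$ of sort $\beta$.
Corollary~\ref{wit} then supplies a witness.
\end{proof}

In particular $\dI$ satisfies the equality axioms and Extensionality.
A constant $c$ \emph{names} a set $s$ if $(c=s)\in\Gamma$, where $s$ is
the old name of the same sort. By Corollary~\ref{wit} we can choose a
constant $\up s$ naming each $s$. All constants naming $s$ are equal in
$\dI$, and $s\mapsto\up s$ is an elementary embedding of $V$ in $\dI$.

A constant $c$ of sort $\alpha$ belongs in $\dI$ to $\up V_\alpha$. By
the same corollary, $c$ is equal in $\dI$ to a constant of any
prescribed larger sort. Also, as $V_\alpha$ is transitive, each
$\dI$-element of $c$ is equal in $\dI$ to a constant of sort $\alpha$.

\section{The external universe}\label{s:ext}

\subsection{Codes and types}

A \emph{list} is a sequence of new symbols of ordinal length.

\begin{definition}
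A \emph{code} is either a constant or a pair $\ang{\tau,a}$, where
$\tau$ is any set (the \emph{label}) and $a$ is a list. The two kinds
are tagged so as to be distinct. A constant has \emph{height} $0$, and
$\ang{\tau,a}$ has height $\rk\tau+1$.
\end{definition}

The \emph{symbols of} a code are the constant itself, or the terms of
$a$. A renaming acts on these symbols and never changes a label. When
a list $a$ is used as a code, we mean $\ang{\varnothing,a}$.

\begin{definition}
A \emph{configuration} is a tuple $\ang{x_1,\dots,x_n,p}$, where the
$x_i$ are codes and $p$ is a complete theory over the set $D$ of their
symbols. An \emph{$n$-type} is a class of configurations modulo
renaming, represented by the set of its members of least rank (Scott's
trick). The type of $\ang{x_1,\dots,x_n,\Gamma_D}$ is denoted by
$\tp(x_1,\dots,x_n)$.
\end{definition}

A type can be \emph{restricted} to any sequence of its places, by
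restricting the theory to the symbols that remain. The notions of type
and restriction are pure; only the map $\tp$ depends on $\Gamma$.

\begin{lemma}\label{types}
\begin{itemize}
\item[\rm(a)] If $u$ is a type whose restriction to the first $n\ge0$
places is $\tp(\bar x)$, then $u=\tp(\bar x,\bar y)$ for some codes
$\bar y$.
\item[\rm(b)] If $W$ is a set of $1$-types, then the $n$-types whose
one-place restrictions all belong to $W$ form a set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $D$ be the set of symbols of $\bar x$. After a renaming, $u$ is
the type of a configuration $\ang{\bar x,\bar y',q}$ with
$\Gamma_D\subseteq q$. Proposition~\ref{gamma} gives a renaming $\pi$
which fixes $D$ and satisfies $\pi q\subseteq\Gamma$. Take
$\bar y=\pi\bar y'$.

(b) Choose an infinite cardinal $\kappa$ above the ranks of the labels,
the lengths of the lists and the sorts of the symbols of all codes
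appearing in the types in $W$. Each $n$-type in question has a
configuration whose symbols $c^\alpha_\xi,F^\alpha_\xi$ all satisfy
$\alpha,\xi<\kappa$. Such configurations form a set, since each $B(D)$
is a set.
\end{proof}

\begin{definition}
A relation $R$ on codes is \emph{tame} if there is an $\in$-formula
$\rho$ without parameters such that
$R(\bar x)\iff\rho(\tp(\bar x))$ for all $\bar x$. We then say that a
type $u$ \emph{satisfies} $R$ if $\rho(u)$ holds.
\end{definition}

\begin{lemma}\label{tame}
Tame relations are closed under connectives, substitution of variables
and quantification over codes.
\end{lemma}

\begin{proof}
Restriction of types is pure, which takes care of connectives and
substitutions. By Lemma~\ref{types}(a), $\exists y\,R(\bar x,y)$ holds
iff some type extending $\tp(\bar x)$ by one place satisfies $R$.
\end{proof}

\subsection{Membership and equality}

Define $y\E x$ as follows.
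\begin{itemize}
\item If $x$ is a constant, $y\E x$ means that $y$ is a constant of the
same sort and $[y\in x]\in\Gamma$.
\item If $x=\ang{\tau,a}$, then $y\E x$ means that $\tp(y,a)\in\tau$.
\end{itemize}
This relation has three properties.
\begin{itemize}
\item[(E1)] $E$ is tame.
\item[(E2)] If $y\E x$, then either both are constants or $y$ has
smaller height than $x$.
\item[(E3)] If $\tp(x)$ ranges over a set, then so does $\tp(y)$ for
$y\E x$.
\end{itemize}
For (E1), note that $\tau$ and $\tp(y,a)$ can be read off $\tp(y,x)$.
For (E2), the label of $y$, if it has one, lies in the transitive
closure of $\tp(y,a)$, hence in that of $\tau$. For (E3), the type
$\tp(y)$ is either the type of a constant of the same sort as $x$ or a
restriction of a member of $\tau$.

\begin{lemma}\label{eq}
There is a tame equivalence relation $\approx$ on codes which agrees on
constants with the equality of $\dI$, and satisfies
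\[
x\approx y\iff
\forall x'\E x\ \exists y'\E y\ (x'\approx y')\ \wedge\
\forall y'\E y\ \exists x'\E x\ (x'\approx y').
\tag{$*$}
\]
\end{lemma}

\begin{proof}
We define a pure class $Q$ of $2$-types by recursion, and let
$x\approx y$ mean $\tp(x,y)\in Q$. A type of two constants $x,y$ is put
in $Q$ iff its theory contains $[x=y]$. Any other type $t$, in places
$x,y$, is put in $Q$ iff the following condition holds, together with
its mirror image:
\begin{quote}
each extension of $t$ to places $x,y,x'$ which satisfies $x'\E x$ has
an extension to places $x,y,x',y'$ which satisfies $y'\E y$ and whose
restriction to $x',y'$ belongs to $Q$.
\end{quote}
The $2$-types consulted here form a set, by (E3) and
Lemma~\ref{types}(b). By (E2), the maximum of the two heights is
smaller in each of them than in $t$. So the recursion is legitimate,
and it does not mention $\Gamma$.

By Lemma~\ref{types}(a), the defining condition is precisely $(*)$ when
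$x,y$ are not both constants. For two constants, $(*)$ is
Extensionality in $\dI$. Reflexivity, symmetry and transitivity hold on
constants. They follow for all codes from $(*)$ and (E2), by induction
on the greatest height of the codes involved.
\end{proof}

\begin{definition}
$\dH$ is the class of all codes, with equality interpreted by $\approx$
and with
\[
y\in_\dH x\iff\exists y'\E x\ (y\approx y'),\qquad
\st x\iff x\approx\up s\text{ for some set }s.
\]
\end{definition}

By Lemma~\ref{eq}, $\approx$ is a congruence and $\dH$ satisfies
Extensionality. On constants, $\in_\dH$ is the membership of $\dI$.
Every $\dH$-element of a constant is $\approx$ to a constant, and every
constant belongs to some $\up V_\alpha$. Hence the internal sets of
$\dH$ are exactly the codes that are $\approx$ to constants.

\begin{corollary}\label{truth}
For each \ste formula $\Phi$, the relation $\dH\models\Phi(\bar x)$ is
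tame.
\end{corollary}

\begin{proof}
The property ``$c$ is a constant which names some set'' is tame, and
$\st x$ holds iff $x\approx c$ for such a $c$. Now apply (E1) and
Lemmas \ref{tame} and~\ref{eq}.
\end{proof}

\subsection{Formation of sets}

\begin{lemma}\label{form}
A class $K$ of codes has the form $\{y:y\E x\}$, for some code $x$, in
each of the following cases.
\begin{itemize}
\item[\rm(a)] $K$ is a set.
\item[\rm(b)] $K=\{y:\tp(y)\in W\wedge R(y,\bar z)\}$, where $W$ is a
set of $1$-types, $R$ is tame and $\bar z$ are codes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ list all symbols of the members of $K$ in case (a), and all
symbols of $\bar z$ in case (b). By Lemma~\ref{types}(b),
$\tau=\{\tp(y,a):y\in K\}$ is a set. Put $x=\ang{\tau,a}$. Clearly
$y\E x$ for all $y\in K$.

Conversely, let $y'\E x$, so that $\tp(y',a)=\tp(y,a)$ for some
$y\in K$. A renaming which witnesses this fixes every term of $a$. In
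case (a) it therefore fixes $y$, and $y'=y$. In case (b) it fixes
$\bar z$, and $\tp(y',\bar z)=\tp(y,\bar z)$. In both cases $y'\in K$.
\end{proof}

\section{Verification of the axioms}\label{s:ver}

\begin{theorem}\label{hst}
In both cases $(+)$ and $(-)$, the structure $\dH$ satisfies $\HST$.
\end{theorem}

\begin{proof}
Ax.1 follows from Lemma~\ref{los} and the description of the internal
sets given above. Extensionality has been checked, and \emph{Pair} is
an instance of Lemma~\ref{form}(a).

\emph{Separation.} The class
$\{y:y\E x\wedge\dH\models\Phi(y,\bar z)\}$ falls under
Lemma~\ref{form}(b), by (E3) and Corollary~\ref{truth}.

\emph{Union.} By (E3), the types of the codes $z$ with
$\exists y\,(z\E y\E x)$ form a set. So these codes also fall under
Lemma~\ref{form}(b), and they represent exactly the elements of
elements of $x$.

\emph{Collection.} Fix $x$ and a formula $\Phi(y,w,\bar z)$ with
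parameters $\bar z$. Consider those $y\E x$ for which
$\dH\models\exists w\,\Phi(y,w,\bar z)$. Their types $\tp(y,\bar z)$
form a set, by (E3) and Lemma~\ref{types}(b). For each of these types
choose one such $y$ and one witness $w$, and let $W$ be the set of the
types $\tp(w)$ so obtained. If $\tp(y',\bar z)=\tp(y,\bar z)$, then
Lemma~\ref{types}(a) gives $w'$ with
$\tp(y',\bar z,w')=\tp(y,\bar z,w)$. By Corollary~\ref{truth}, $w'$ is
a witness for $y'$, and $\tp(w')\in W$. Thus the codes with type in $W$
provide all the required witnesses. They form a set of $\dH$ by
Lemma~\ref{form}(b). \emph{Replacement} follows from Collection and
Separation.

\emph{Infinity.} By Lemma~\ref{los}, $\up0$ is empty and
$\up(k+1)=\up k\cup\{\up k\}$ in $\dH$. By Lemma~\ref{form}(a),
$\dN=\{\up k:k\in\omega\}$ is a set of $\dH$. It is inductive,
transitive, and ordered by $\in_\dH$ in type $\omega$, so it is the
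first limit ordinal of $\dH$. Using Lemma~\ref{form}(a) again, we see
that the finite sets and finite sequences of $\dH$ are exactly those
given by finite sets and finite sequences of codes.

\emph{Weak Regularity.} Given a nonempty $X$, take a code $x\in_\dH X$
of least height. If $x$ is a constant, all its elements are internal.
Otherwise each element of $x$ has a code of smaller height, by (E2),
and so does not belong to $X$.

\emph{Standardization.} If $y\approx\up s$, then $\tp(y)$ determines
$s$. Indeed, let $\tp(y')=\tp(y)$. By Lemma~\ref{types}(a) there is $c$
with $\tp(y',c)=\tp(y,\up s)$. Then $c$ names $s$ and $y'\approx c$, so
$y'\approx\up s$. It now follows from (E3) that, for any code $X$, the
class $S=\{s:\up s\in_\dH X\}$ is a set. The standard set $\up S$ has
the same standard elements as $X$.

The standard elements of $\up S$ are the $\up s$ with $s\in S$. By
choosing a code for each value of a function, we obtain the following.
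\begin{itemize}
\item[$(\dagger)$] If $X$ has standard size in $\dH$, there is a
\emph{set} of codes containing exactly one representative of each
element of $X$.
\end{itemize}

\emph{Saturation.} By $(\dagger)$, the given family is represented by a
set $C$ of constants. Let $\alpha$ be the sort of one of them. The
formulas $[y\in c]$, for $c\in C$ and $y$ of sort $\alpha$, satisfy the
hypothesis of Corollary~\ref{wit}. The corollary gives a common
element.

\emph{Standard size Choice and Dependent Choice.} For the former, use
$(\dagger)$ and choose a code of a suitable value for each index. For
the latter, choose an $\omega$-sequence of codes by recursion. In
either case the graph of the desired function is represented by a set
of codes, and so belongs to $\dH$ by Lemma~\ref{form}(a).
\end{proof}

\section{The isomorphism property}\label{s:ip}

\subsection{With predicates it holds}

\begin{theorem}\label{plus}
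In case $(+)$, $\dH\models\IP$.
\end{theorem}

\begin{proof}
Suppose that, in $\dH$, the structures $\gA$ and $\gB$ are internally
presented and elementarily equivalent, and their language $\cL$ has
standard size. Passing to graphs, we may assume that $\cL$ is
relational. By $(\dagger)$ and the description of finite sequences in
$\dH$, we may regard $\cL$ as a language in $V$, with the same formulas
in $V$ as in $\dH$. Represent the base sets by constants $A,B$ of a
common sort $\alpha$, and each relation $R^\gA$, $R^\gB$ by a constant.
Let $D$ be the set of all these constants.

Translate each $\cL$-formula $\vpi$ into a formula $\vpi^\gA$ as
follows. Give all variables the sort $\alpha$, restrict the quantifiers
to $[x\in A]$, and replace $R(x_1,\dots,x_n)$ by
$[\ang{x_1,\dots,x_n}\in R^\gA]$, using the old function symbol for
$n$-tuples. For constants $\bar c$ of sort $\alpha$ that belong to $A$,
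\[
\dH\models\text{``}\gA\models\vpi(\bar c)\text{''}
\iff\vpi^\gA(\bar c)\in\Gamma.
\]
For atomic $\vpi$ this follows from Lemma~\ref{los}. (As $\dI$ is
transitive in $\dH$, pairs of internal sets, and by induction finite
tuples, are formed in $\dH$ as in $\dI$.) The general case follows by
induction on $\vpi$, with Corollary~\ref{wit} at the quantifier step.
The same applies to $\gB$. Consequently
$(\vpi^\gA\leftrightarrow\vpi^\gB)\in\Gamma$ for all $\cL$-sentences
$\vpi$.

Let $F$ be a new predicate of sort $\alpha$. Let $\Sigma$ be the set of
sentences saying that $F$ is the graph of a bijection from
$\{x:[x\in A]\}$ onto $\{x:[x\in B]\}$ which carries $R^\gA$ to
$R^\gB$, for each $R\in\cL$. We claim that $\Sigma$ is consistent with
$\Gamma_D$.

Take any limit ordinal $\mu$ above all the sorts in $\Sigma$ and $D$.
Let $M_0$ be a model of the sentences of $\Gamma$ over $D$ which
involve only sorts below $\mu$. Form an elementary chain
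$M_0\prec M_1\prec\cdots$ in which $M_{k+1}$ is $|M_k|^+$-saturated.
Our translations define $\cL$-structures $\gA_k,\gB_k$ in $M_k$. These
form two elementary chains, and $\gA_0\equiv\gB_0$.

Start with $h_0=\varnothing$, and suppose that $h_k$ is a partial
elementary map from $\gA_k$ to $\gB_k$. By saturation, we can extend it
one point at a time to a partial elementary map $h_{k+1}$ from
$\gA_{k+1}$ to $\gB_{k+1}$ whose domain includes $\gA_k$ and whose
range includes $\gB_k$. Then $\bigcup_kM_k$, with $F$ interpreted by
$\bigcup_kh_k$, is an elementary extension of $M_0$ expanded to a model
of $\Sigma$. As $\mu$ was arbitrarily large, the claim follows.

By Proposition~\ref{gamma} we may rename $F$ so that
$\Sigma\subseteq\Gamma$. Consider the constants $e$ of sort $\alpha+2$
such that
\[
\exists x\,\exists y\,\bigl(F(x,y)\wedge e=\ang{x,y}\bigr)\in\Gamma.
\]
This is a tame condition on $e$ and the one-term list $\ang F$. By
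Lemma~\ref{form}(b) these constants form a set $f$ of $\dH$. By
Corollary~\ref{wit}, the elements of $f$ are just the pairs $\ang{c,d}$
with $F(c,d)\in\Gamma$. Since $\Sigma\subseteq\Gamma$, the same
corollary shows that $f$ is an isomorphism of $\gA$ onto $\gB$ in
$\dH$.
\end{proof}

\subsection{Without predicates it fails}

\begin{theorem}\label{minus}
In case $(-)$, $\dH\models\neg\,\IP$.
\end{theorem}

\begin{proof}
By Corollary~\ref{wit}, there is a constant $n$ of sort $\omega$ which
is a natural number of $\dI$ greater than every $\up k$, $k\in\omega$.
The internal sets $n$ and $\up\omega$ both include $\dN$. So they are
infinite in $\dH$, and hence elementarily equivalent there as
structures for the language of equality. It suffices to show that no
$f$ in $\dH$ maps $n$ onto $\up\omega$.

Suppose that $f$ does. Let $D$ consist of $n$ and the symbols of the
code $f$. The terms $g(\bar d)$, where $\bar d$ is in $D$ and $g$ is an
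old function symbol of value sort $\omega$ whose values are natural
numbers, form a set. Corollary~\ref{wit} therefore gives a constant $m$
of sort $\omega$, belonging to $\up\omega$, such that
\[
[\,g(\bar d)<m\,]\in\Gamma\quad\text{for all these terms.}
\tag{$**$}
\]
Choose a constant $i$ of sort $\omega$ such that $i\in n$ and $f(i)=m$
in $\dH$, and put $D'=D\cup\{i\}$. By $(**)$, $m$ is not equal in $\dI$
to any constant in $D'$ of sort $\omega$. Let $q(y)$ be the set
obtained from $\Gamma_{D'\cup\{m\}}$ by replacing $m$ with a fresh
variable $y$.

If a constant $m'$ satisfies $q(m')\subseteq\Gamma$, then
$m'\notin D'$ and $\tp(f,i,m')=\tp(f,i,m)$. By Corollary~\ref{truth},
$f(i)=m'$ in $\dH$, so $m'\approx m$. Thus no constant realizes
$q(y)\cup\{y\ne m\}$. By Corollary~\ref{wit}, some finite conjunction
$\vpi(\bar d,i,y)$ of members of $q$, with $\bar d$ in $D$, satisfies
\[
\forall y\,\bigl(\vpi(\bar d,i,y)\leftrightarrow y=m\bigr)\in\Gamma.
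\]

There are no new predicates, so $\vpi(\bar u,j,y)$ contains only old
symbols and has a meaning in $V$. For $k\in\omega$, let $g(\bar u,k)$
be the largest natural number which, for some $j<k$, is the unique
solution $y$ of $\vpi(\bar u,j,y)$. Put $g(\bar u,k)=0$ if there is no
such number or if $k\notin\omega$. Since $[i<n]\in\Gamma$ and
$T_0\subseteq\Gamma$, we get $[m\le g(\bar d,n)]\in\Gamma$. This
contradicts $(**)$.
\end{proof}

\section{Proof of the main theorem}\label{s:fin}

Let $\dS$ be a countable model of $\ZFC$, and expand it to a model of
$\ZFGC$ by Theorem~\ref{gaif}. Sections \ref{s:gamma}--\ref{s:ip} were
carried out within $\ZFGC$, so they apply in this model whether or not
it is well-founded. Use case $(+)$ if $\fT$ is $\HST+\IP$, and case
$(-)$ otherwise. The quotient of the codes of $\dS$ by $\approx$ is a
model $\dH$ of $\fT$, by Theorems \ref{hst}, \ref{plus} and
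\ref{minus}. The map $s\mapsto\up s$ is an isomorphism of $\dS$ onto
its standard universe, and we identify the two.

Given a \ste formula $\Phi(x_1,\dots,x_n)$, let $\rho$ be the
$\in$-formula provided by Corollary~\ref{truth}. Let
$\Phi^*(s_1,\dots,s_n)$ be the following $\in$-formula:
\begin{quote}
there is a configuration $\ang{c_1,\dots,c_n,p}$ whose type satisfies
$\rho$, in which each $c_i$ is a constant and $(c_i=s_i)\in p$.
\end{quote}
If $\dH\models\Phi(\up s_1,\dots,\up s_n)$, then the constants
$\up s_i$, with their theory in $\Gamma$, give such a configuration.
Conversely, by Lemma~\ref{types}(a), the type of any such configuration
is $\tp(\bar c)$ for some constants $c_i$ naming $s_i$. Then
$\dH\models\Phi(\bar c)$ and $c_i\approx\up s_i$. This proves (III) and
(IV).

If $\ZFC\vdash\Phi$, then $\fT\vdash\Phi^{\rm st}$ by Ax.1. If
$\ZFC\nvdash\Phi$, apply (III) to a countable model of $\ZFC+\neg\Phi$
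to see that $\fT\nvdash\Phi^{\rm st}$. This proves (II), and (I) is the
special case in which $\Phi$ is a contradiction.\qed

\end{document}
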